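\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\parskip=\medskipamount
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\QS}{\mathcal{Q}^1(S)}
\newcommand{\QG}{\mathcal{Q}_\Gamma}
\newcommand{\htop}{h_{\rm top}}

\begin{document}
\title[Intersection numbers and periodic orbits]
{Intersection numbers and periodic orbits of the Teichm\"uller flow
in compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface of genus $g$ with $m$ punctures, Hamenst\"adt showed that
the periodic orbits of the Teichm\"uller flow which stay in a suitable
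compact set have exponential growth rate arbitrarily close to
$6g-6+2m$. We give a short proof which rests on the intersection form,
Brouwer's fixed point theorem and the number of integral multicurves of
bounded length. It needs no curve graph, no invariant measure and no
lattice point theorem. The same method yields her results on
expansiveness and on topological entropy, the latter without a
transitivity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the complement of $m\geq 0$ points in a closed oriented
surface of genus $g\geq 0$. We require $3g-3+m\geq 2$ and put
$h=6g-6+2m$. The space $\QS$ of marked holomorphic quadratic
differentials of area one on $S$ carries the \emph{Teichm\"uller flow}
$\Phi^t$, whose orbits project to unit speed Teichm\"uller geodesics.
It also carries a properly discontinuous action of the \emph{mapping
class group} $\Mod$ which commutes with $\Phi^t$. Thus for every
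subgroup $\Gamma<\Mod$ of finite index there is an induced flow on the
non-compact orbifold $\QG=\QS/\Gamma$.

Veech \cite{V86} proved that the periodic orbits of this flow have
exponential growth rate at least $h$. For $\Gamma=\Mod$, Eskin and
Mirzakhani \cite{EM11} found the asymptotics $e^{hr}/hr$ for the number
of those of period at most $r$. Hamenst\"adt \cite{H10} studied the
orbits which never leave a compact set. In this note we give elementary
proofs of the three theorems of her paper.

Following \cite{BW72}, call a flow $\Phi^t$ on a compact metric space
$(K,d)$ \emph{expansive} if for each $\epsilon>0$ there is $\delta>0$
such that the following holds. Whenever $x,y\in K$ and a continuous
function $s:\mathbb R\to\mathbb R$ with $s(0)=0$ satisfy
$d(\Phi^tx,\Phi^{s(t)}y)<\delta$ for all $t$, we have $y=\Phi^ux$ with
$|u|<\epsilon$. This implies the form of expansiveness used in
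\cite{H10}.

\begin{theo}\label{thm1}
If $\Gamma$ is torsion free, then $\Phi^t$ is expansive on each compact
invariant set $K\subset\QG$.
\end{theo}

Write $\htop(K)$ for the topological entropy of $\Phi^t$ on $K$. For
$U\subset\QG$, let $n_U(r)$ count the periodic orbits of period at most
$r$ which lie in $U$, and let $n^\cap_U(r)$ count those which meet $U$.

\begin{theo}\label{thm2}
If $\Gamma$ is torsion free, $K\subset\QG$ is non-empty, compact and
invariant, and $U\supset K$ is open, then
\[\limsup_{r\to\infty}\frac1r\log n_K(r)\leq\htop(K)\leq
\liminf_{r\to\infty}\frac1r\log n_U(r).\]
\end{theo}

In \cite{H10} the set $K$ is assumed in addition to be topologically
transitive. The main result of that paper is the following. Here
$\Gamma$ is any subgroup of finite index, for instance $\Mod$ itself.

\begin{theo}\label{thm3}
\begin{enumerate}
\item For each compact set $K\subset\QG$ there is $C>0$ with
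$n_K^\cap(r)\leq Ce^{hr}$ for all $r>0$.
\item For each $\epsilon>0$ there is a compact invariant set
$K\subset\QG$ with
\[\liminf_{r\to\infty}\frac1r\log n_K(r)\geq h-\epsilon.\]
\end{enumerate}
\end{theo}

Hamenst\"adt's proof of the second part uses the hyperbolicity of the
curve graph \cite{MM99}, the description of its boundary, a stability
theorem for quasi-geodesics \cite{H10a}, and a Vitali covering theorem
for the conditionals of the Masur--Veech measure \cite{H09}. For the
exponent in the first part she quotes the lattice point theorem of
Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM12}. The shortest other
route known to us goes through Yang's free semigroups of large growth
\cite{Y19} (see \cite{GY22} for the count of conjugacy classes). It
needs Minsky's contraction theorem \cite{Mi96} and the theory of
contracting elements, and it imports the value of the exponent from
\cite{ABEM12}, where it is derived from mixing.

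We use none of these results. Our proof of Theorem \ref{thm3} has three
steps. By invariance of the intersection form, a mapping class can be
corrected by elements of a finite set so that it maps one fixed disc of
projective laminations into itself, while its inverse does the same for
a second disc. Brouwer's theorem then turns each word in such mapping
classes into a periodic orbit which returns to a fixed compact set at
bounded intervals. Finally, an explicit construction attaches a mapping
class to every integral multicurve, and this produces the exponent $h$.

Several of the ideas have precedents. Building periodic orbits from
words in a large finite set of return maps is the scheme of \cite{H10},
and it is familiar from \cite{K80,BJ97}. Closing orbits by a fixed point
argument in a product box goes back to Margulis \cite{Mar04}. The
correction by a finite set is modeled on Abels, Margulis and Soifer
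\cite{AMS95} and takes the place of the extension lemma of \cite{Y19}.
The way it is verified is a variant of standard intersection number
arguments for convergence to a uniquely ergodic lamination
\cite{MP89,KM96}. Mapping classes are compared with multicurves in
\cite[Section 5]{ABEM12} and, by twisting about pants curves, in
\cite{Mir16}. The estimate for the number of mapping classes which we
prove is a coarse form of the asymptotics in \cite{ABEM12,Mir16,RS19}.

Section 2 lists the classical facts which we take for granted. Theorem
\ref{thm1} is proved in Section 3. Section 4 contains the closing lemma
and derives Theorem \ref{thm2} from it, and Section 5 is devoted to
Theorem \ref{thm3}. A reader interested only in Theorem \ref{thm3} may
skip Section 3 and Corollary \ref{entropy}.

\section{Measured laminations and the intersection form}

From now on the letter $g$ denotes a mapping class, and $\Gamma<\Mod$
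has finite index. A \emph{curve} is the isotopy class of an essential
simple closed curve. The letters $c,C$ stand for positive constants
which may change from line to line.

Fix a complete hyperbolic metric of finite area on $S$. Let $\ML$ be the
space of compactly supported measured geodesic laminations, including
$0$, and let $[\xi]\in\PML$ be the projective class of $\xi\neq0$. We
use the following four facts. For the first two see
\cite{FLP12,PH92,FM12}.

\noindent\textbf{(F1)} $\ML$ is the cone over the sphere $\PML$ of
dimension $h-1$, and the classes of curves are dense in $\PML$. The
hyperbolic length $\ell$ is continuous, homogeneous and positive on
$\ML-\{0\}$. The \emph{intersection form}
$\iota:\ML\times\ML\to[0,\infty)$ is continuous, symmetric, homogeneous
in each variable and $\Mod$-invariant, and $\iota(\xi,\xi)=0$. If
$T_\alpha$ is the Dehn twist about a curve $\alpha$ and
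$\iota(\alpha,\xi)>0$, then $T_\alpha^n[\xi]\to[\alpha]$ as
$n\to\infty$.

It follows that \emph{every $\Gamma$-orbit in $\PML$ is dense}. Indeed,
$\Gamma$ contains a power of each twist, so an orbit closure contains
each curve which crosses one of its points. As any two curves are
crossed by a third, it contains all curves.

\noindent\textbf{(F2)} An \emph{integral multicurve} is a non-empty
system of distinct disjoint curves with positive integer weights. By
Dehn--Thurston coordinates, for large $L$ the number of integral
multicurves of length at most $L$ lies between $cL^h$ and $CL^h$.

Say that a pair $(\xi,\eta)$ \emph{fills} if
$\iota(\xi,\zeta)+\iota(\eta,\zeta)>0$ for all $\zeta\neq0$. This
condition is open since $\PML$ is compact, and it implies
$\iota(\xi,\eta)>0$.

\noindent\textbf{(F3)} (\cite{HM79,GM91}) Sending $q\in\QS$ to its
vertical and horizontal laminations $(q^+,q^-)$ is an equivariant
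homeomorphism onto the set of filling pairs with intersection number
one. In these coordinates $\Phi^tq=(e^tq^+,e^{-t}q^-)$.

Call $q\in\QS$ \emph{periodic} if $\Phi^tq=gq$ for some $t>0$ and
$g\in\Gamma$. The least such $t$ is the period of the projected orbit.
Periodic points exist because pseudo-Anosov mapping classes do. Call $q$
\emph{bounded} if its orbit projects into a compact subset of $\QG$.

\noindent\textbf{(F4)} If $q$ is bounded, then $q^+$ and $q^-$ are
minimal, filling and uniquely ergodic. Hence $\iota(\zeta,q^+)=0$ only
if $\zeta$ is a multiple of $q^+$, and likewise for $q^-$.

This is Masur's criterion \cite{M92}; see also \cite{Mc13}. For Theorem
\ref{thm3} we only need the case that $q$ is periodic, which is part of
Thurston's theory of pseudo-Anosov maps \cite{FLP12}.

\begin{lemma}\label{axis}
If $q$ is bounded and $\iota(p^+,q^+)=\iota(p^-,q^-)=0$, then $p$ lies
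on the flow line of $q$. In particular, this is the case if
$gq=\Phi^tq$ and $gp=\Phi^sp$ for some $g\in\Gamma$ and $s,t>0$.
\end{lemma}
\begin{proof}
By (F4), $p^\pm$ is a multiple of $q^\pm$, and the two factors have
product one. In the second situation, invariance gives
$\iota(p^\pm,q^\pm)=e^{\pm(s+t)}\iota(p^\pm,q^\pm)$, so these numbers
vanish.
\end{proof}

Fix a finite set $\sigma$ of curves whose geodesic representatives cut
$S$ into discs and once punctured discs. For $\xi\in\ML$ and $g\in\Mod$
put
\[\|\xi\|=\sum_{\beta\in\sigma}\iota(\beta,\xi),\qquad
|g|=\sum_{\beta\in\sigma}\|g\beta\|
=\sum_{\beta,\beta'\in\sigma}\iota(\beta',g\beta)=|g^{-1}|.\]
The function $\|\cdot\|$ is positive on $\ML-\{0\}$. By homogeneity and
compactness of $\PML$, it is comparable to $\ell$, and
\begin{equation}\label{upper}
\iota(\xi,\zeta)\leq C\|\xi\|\,\|\zeta\|.
\end{equation}
For the same reason, if $q$ ranges over a compact subset of $\QS$ then
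\begin{equation}\label{lower}
\|\zeta\|\leq C\bigl(\iota(\zeta,q^+)+\iota(\zeta,q^-)\bigr).
\end{equation}
Applying (\ref{upper}) to $\|g\xi\|=\sum_\beta\iota(g^{-1}\beta,\xi)$ we
get
\begin{equation}\label{norm}
\|g\xi\|\leq C|g|\,\|\xi\|\quad\text{and hence}\quad
|gg'|\leq C|g|\,|g'|.
\end{equation}
Only finitely many mapping classes fix every curve of $\sigma$
\cite{FM12}, so each set $\{g\mid |g|\leq L\}$ is finite.

\section{Expansiveness on compact invariant sets}

In this section $\Gamma$ is torsion free, so it acts freely on $\QS$.
Let $d$ denote the distance of a $\Gamma$-invariant Riemannian metric on
$\QS$, and also the induced distance on $\QG$. Let $K\subset\QG$ be
compact and invariant, with preimage $\tilde K\subset\QS$. All points of
$\tilde K$ are bounded.

We measure closeness of $p,q\in\QS$ by
\[D(p,q)=\max\bigl\{\iota(p^+,q^+),\ \iota(p^-,q^-),\
|\iota(p^+,q^-)-1|,\ |\iota(p^-,q^+)-1|\bigr\}.\]
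This function is continuous, symmetric and $\Mod$-invariant, and it
vanishes on the diagonal. Near $\tilde K$ it can replace $d$, and its
behavior under the flow is explicit.

\begin{lemma}\label{compare}
For each $\epsilon>0$ there is $\delta>0$ such that for $q\in\tilde K$
and $p\in\QS$, if one of the numbers $d(p,q)$, $D(p,q)$ is less than
$\delta$, then the other is less than $\epsilon$.
\end{lemma}
\begin{proof}
As $\Gamma$ acts cocompactly on $\tilde K$, it is enough to take
$q_n\to q$ in $\tilde K$ and to check that $p_n\to q$ if and only if
$D(p_n,q_n)\to0$. One direction is continuity. If $D(p_n,q_n)\to0$, then
$\|p_n^+\|$ is bounded by (\ref{lower}). Any accumulation point $\zeta$
of $(p_n^+)$ satisfies $\iota(\zeta,q^+)=0$ and $\iota(\zeta,q^-)=1$, so
$\zeta=q^+$ by (F4). Likewise $p_n^-\to q^-$.
\end{proof}

\begin{lemma}\label{convex}
Let $\epsilon\leq1/2$. If $D(p,q)\leq\epsilon$ and
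$D(\Phi^tp,\Phi^sq)\leq\epsilon$, then $|t-s|\leq\log3$, and
$D(\Phi^up,\Phi^uq)\leq3\epsilon$ for all $u$ between $0$ and $t$.
\end{lemma}
\begin{proof}
Both $\iota(p^+,q^-)$ and $e^{t-s}\iota(p^+,q^-)$ lie in $[1/2,3/2]$, so
$e^{|t-s|}\leq3$. The last two terms in $D(\Phi^up,\Phi^uq)$ do not
depend on $u$. The first two are $e^{\pm2u}\iota(p^\pm,q^\pm)$. They are
monotone in $u$, at most $\epsilon$ for $u=0$, and at most
$e^{|t-s|}\epsilon$ for $u=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\epsilon\leq1/2$ and take $\delta$ from Lemma \ref{compare}, so
small that $d(q,gq)>2\delta$ for all $q\in\tilde K$ and
$g\in\Gamma-\{1\}$. Suppose that $x,y\in K$, that $s$ is continuous with
$s(0)=0$, and that $d(\Phi^tx,\Phi^{s(t)}y)<\delta$ for all $t$. Choose
lifts $p,q$ of $x,y$ with $d(p,q)<\delta$. By the choice of $\delta$,
the set of all $t$ with $d(\Phi^tp,\Phi^{s(t)}q)<\delta$ is open and
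closed, so it equals $\mathbb R$. Lemmas \ref{compare} and \ref{convex}
now give
\[e^{\pm2t}\iota(p^\pm,q^\pm)\leq D(\Phi^tp,\Phi^tq)\leq3\epsilon
\quad\text{for all }t\in\mathbb R.\]
Hence $\iota(p^\pm,q^\pm)=0$, and $q=\Phi^up$ for some $u$ by Lemma
\ref{axis}. Finally $|e^u-1|\leq D(p,q)<\epsilon$, so $|u|<2\epsilon$.
\end{proof}

For an expansive flow without fixed points on a compact metric space,
the upper exponential growth rate of the number of periodic orbits is at
most the topological entropy \cite{BW72}. This gives the first
inequality of Theorem \ref{thm2}.

\begin{corollary}\label{bw}
$\limsup_{r\to\infty}\frac1r\log n_K(r)\leq\htop(K)$.
\end{corollary}

\section{A closing lemma}

We return to an arbitrary subgroup $\Gamma$ of finite index. The orbits
will be closed up in cross sections of the following kind.

\begin{definition}\label{box}
Let $z\in\QS$ be bounded. Let $A^+,A^-\subset\PML$ be closed topological
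discs which are neighborhoods of $[z^+],[z^-]$ and are so small that
every pair in $A^+\times A^-$ fills. The set
\[B=\{q\in\QS\mid[q^+]\in A^+,\ [q^-]\in A^-,\ \|q^+\|=\|z^+\|\}\]
is called a \emph{box at $z$}. A mapping class $g$ is \emph{admissible}
for $B$ if
\[gA^+\subset A^+,\qquad g^{-1}A^-\subset A^-,\qquad
\|g\xi\|>\|\xi\|\ \text{ whenever }[\xi]\in A^+.\]
\end{definition}

By (F3), each pair $(a,b)\in A^+\times A^-$ defines exactly one point
$\langle a,b\rangle\in B$. The box is compact, a flow line meets it at
most once, and every neighborhood of $z$ contains a box at $z$. Put
$\tau(g,[\xi])=\log(\|g\xi\|/\|\xi\|)$. If $g$ is admissible and
$(a,b)\in A^+\times A^-$, then $\tau(g,a)>0$ and
\begin{equation}\label{return}
\Phi^{\tau(g,a)}\langle ga,b\rangle=g\langle a,g^{-1}b\rangle\in gB.
\end{equation}
Indeed, both sides have the projective laminations $ga$ and $b$, and
their vertical laminations have the same norm.

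\begin{lemma}\label{crossing}
There is $M=M(B)$ such that for all $q\in\QS$ and $T\geq1$, at most $MT$
pairs $(t,g)\in[0,T]\times\Gamma$ satisfy $\Phi^tq\in gB$.
\end{lemma}
\begin{proof}
By proper discontinuity, the set $E$ of all $g\in\Gamma$ for which $gB$
meets $\bigcup_{|t|\leq1}\Phi^tB$ is finite. If $(t,g)$ and $(t',g')$
are two pairs as in the lemma with $|t-t'|\leq1$, then $g^{-1}g'\in E$,
and $g'$ determines $t'$. So we can take $M=2\,\#E$.
\end{proof}

The first part of the next theorem recognizes admissible elements. The
second part closes up words in these elements and counts the resulting
orbits.

\begin{theorem}\label{closing}
Let $B$ be a box at the bounded point $z$.
\begin{enumerate}
\item There are $\eta>0$ and open neighborhoods $V^\pm\subset\PML$ of
$[z^\pm]$ such that $g$ is admissible as soon as there are laminations
$\xi^+,\xi^-$ with
\[[\xi^\pm]\in V^\pm,\qquad\|g^{-1}\xi^+\|\leq\eta\|\xi^+\|,\qquad
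\|g\xi^-\|\leq\eta\|\xi^-\|.\]
\item Let $G\subset\Gamma$ be a non-empty finite set of admissible
elements, and let $T\geq1$ be an upper bound for $\tau$ on
$G\times A^+$. Let $Y\subset\QG$ contain the projection of each segment
$\{\Phi^up\mid0\leq u\leq t\}$ with $p\in B$, $0<t\leq T$ and
$\Phi^tp\in gB$ for some $g\in G$. Then
\[\liminf_{r\to\infty}\frac1r\log n_Y(r)\geq\frac1T\log\frac{\#G}{MT}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
If the first part fails, there are non-admissible elements $g_n$ and
laminations $\xi_n^\pm\to z^\pm$ with $g_n^{-1}\xi_n^+\to0$ and
$g_n\xi_n^-\to0$. Take any laminations $\zeta_n$ with $\|\zeta_n\|=1$
and $[\zeta_n]\in A^+$. Since every point of the compact set $A^+$ fills
together with $z^-$, for large $n$ we have
\[\iota(g_n\zeta_n,g_n\xi_n^-)=\iota(\zeta_n,\xi_n^-)\geq c>0.\]
By (\ref{upper}) this forces $\|g_n\zeta_n\|\to\infty$. On the other
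hand,
\[\iota(g_n\zeta_n,\xi_n^+)=\iota(\zeta_n,g_n^{-1}\xi_n^+)\to0.\]
So every accumulation point of $g_n\zeta_n/\|g_n\zeta_n\|$ has
intersection number zero with $z^+$, and $[g_n\zeta_n]\to[z^+]$ by (F4).
As the $\zeta_n$ were arbitrary, for large $n$ the element $g_n$
satisfies the first and the third condition for admissibility.
Exchanging $+$ with $-$ and $g_n$ with $g_n^{-1}$ gives the second one.
This is a contradiction.

For the second part, let $(g_1,\dots,g_n)\in G^n$ and
$w=g_1\cdots g_n$. Then $wA^+\subset A^+$ and $w^{-1}A^-\subset A^-$. By
Brouwer's theorem, $w$ has fixed points $a\in A^+$ and $b\in A^-$.
Define
\[p_j=\langle g_{j+1}\cdots g_na,\ (g_1\cdots g_j)^{-1}b\rangle\in B
\qquad(0\leq j\leq n).\]
Then $p_0=p_n=\langle a,b\rangle$, and by (\ref{return}) there are
$t_j\in(0,T]$ with
\begin{equation}\label{chain}
\Phi^{t_j}p_{j-1}=g_jp_j\qquad(1\leq j\leq n).
\end{equation}
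Thus $p_0$ projects to a periodic orbit in $Y$ of period at most $nT$.

We bound the number of sequences in $G^n$ which yield a given orbit. By
Lemma \ref{crossing}, at most $MnT$ points of $B$ project to this orbit,
and $p_0$ is one of them. Once $p_{j-1}$ is known, the same lemma leaves
at most $MT$ possibilities for $(t_j,g_j)$, and each of them determines
$p_j$ by (\ref{chain}). Therefore
\[n_Y(nT)\geq\frac{(\#G)^n}{n(MT)^{n+1}}\quad\text{for all }n\geq1.\]
The claim follows since $n_Y$ is non-decreasing.
\end{proof}

Together with Corollary \ref{bw}, the following consequence proves
Theorem \ref{thm2}.

\begin{corollary}\label{entropy}
For $\Gamma,K,U$ as in Theorem \ref{thm2} we have
$\htop(K)\leq\liminf_{r\to\infty}\frac1r\log n_U(r)$.
\end{corollary}
\begin{proof}
Let $\theta$ be a real number larger than the right hand side. Let
$\delta>0$ be so small that $U$ contains the $\delta$-neighborhood of
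$K$. By Lemma \ref{compare} there is $\epsilon\in(0,1/2]$ such that
$q\in\tilde K$ and $D(p,q)\leq3\epsilon$ imply $d(p,q)<\delta$.

For $z\in\tilde K$ choose a box $B$ at $z$ and then a relatively compact
open neighborhood $W$ of $z$ such that $D\leq\epsilon$ on
$(B\cup W)\times(B\cup W)$, and $[q^\pm]\in V^\pm$ for all $q\in W$. For
integers $n\geq0$ consider the finite sets
\[R_W(n)=\{g\in\Gamma\mid\Phi^nq\in gW\text{ for some }
q\in W\cap\tilde K\}.\]
We claim that
\begin{equation}\label{loops}
\#R_W(n)\leq Ce^{\theta n}\quad\text{for all }n.
\end{equation}
Let $g\in R_W(n)$, say $\Phi^nq=gq_1$ with $q,q_1\in W\cap\tilde K$.
Then $g^{-1}q^+=e^{-n}q_1^+$ and $gq_1^-=e^{-n}q^-$. By the first part
of Theorem \ref{closing}, $g$ is admissible once $n$ exceeds a bound
depending only on $B$ and $W$. Moreover, if $p\in B$ and $\Phi^tp\in gB$
with $t>0$, then $D(p,q)\leq\epsilon$ and
$D(\Phi^tp,\Phi^nq)\leq\epsilon$. By Lemma \ref{convex}, $t\leq n+2$ and
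the segment from $p$ to $\Phi^tp$ projects into $U$. By (\ref{return}),
each $\tau(g,a)$ with $a\in A^+$ occurs as such a time $t$. So for large
$n$, either $R_W(n)$ is empty or the second part of Theorem
\ref{closing} applies with $G=R_W(n)$, $T=n+2$ and $Y=U$. This gives
(\ref{loops}).

Now choose such sets $W_1,\dots,W_k$ whose projections cover $K$. Given
$x\in K$ and $n$, we divide $\{0,\dots,n\}$ into intervals. Start with
$u=0$. Pick $j$ such that $\Phi^ux$ has a lift $q\in W_j$, and let
$v\leq n$ be the \emph{last} integer for which $\Phi^vx$ has a lift in
$W_j$. Then $\Phi^{v-u}q\in gW_j$ for some $g\in R_{W_j}(v-u)$. Record
$(j,v,g)$, and if $v<n$ repeat the step with $u=v+1$. No index $j$ is
used twice, so there are at most $k$ steps. By (\ref{loops}), the number
of possible records is at most $C(n+1)^ke^{\theta n}$.

If $x,y\in K$ have the same record, then Lemma \ref{convex}, applied to
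their lifts on each interval $[u,v]$, shows that
$d(\Phi^tx,\Phi^ty)<\delta$ for $t=0,\dots,n$. Hence the maximal
cardinality of an $(n,\delta)$-separated subset of $K$ for the map
$\Phi^1$ has exponential growth rate at most $\theta$. Letting
$\delta\to0$ we obtain $\htop(K)\leq\theta$.
\end{proof}

\section{Bounds for the number of periodic orbits}

Fix a box $B$ at a periodic point. Let $N(L)$ be the number of all
$g\in\Gamma$ with $|g|\leq L$, and let $N_B(L)$ be the number of
admissible ones among them. We show that both numbers are comparable to
$L^h$ and deduce Theorem \ref{thm3}. The first step is to compare them
with each other.

\begin{lemma}\label{correct}
There is a finite set $F\subset\Gamma$ such that for all but finitely
many $g\in\Gamma$, one of the elements $f_1gf_2^{-1}$ with
$f_1,f_2\in F$ is admissible. Consequently $N(L)\leq CN_B(CL)+C$.
\end{lemma}
\begin{proof}
Let $V^\pm$ be as in Theorem \ref{closing}. Since $\PML$ is compact and
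all $\Gamma$-orbits are dense, there is a finite set $F\subset\Gamma$
such that each point of $\PML$ is moved into $V^+$ by some element of
$F$, and into $V^-$ by some element of $F$.

Let $g\in\Gamma$. As $|g|=|g^{-1}|$, there are $\beta_1,\beta_2\in\sigma$
such that $\|g\beta_1\|$ and $\|g^{-1}\beta_2\|$ are at least
$|g|/\#\sigma$. Choose $f_1,f_2\in F$ such that the classes of
\[\xi^+=f_1g\beta_1\quad\text{and}\quad\xi^-=f_2g^{-1}\beta_2\]
lie in $V^+$ and $V^-$, respectively, and put $g'=f_1gf_2^{-1}$. Then
$\|\xi^\pm\|\geq c|g|$ by (\ref{norm}), whereas
$g'^{-1}\xi^+=f_2\beta_1$ and $g'\xi^-=f_1\beta_2$ belong to a fixed
finite set. By the first part of Theorem \ref{closing}, $g'$ is
admissible if $|g|$ is large. Finally, $|g'|\leq C|g|$ by (\ref{norm}),
and the map $g\mapsto g'$ is at most $(\#F)^2$-to-one.
\end{proof}

\begin{lemma}\label{upperbound}
$N(L)\leq CL^h$ for $L\geq1$.
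\end{lemma}
\begin{proof}
Fix a curve $\alpha$ with $[\alpha]\in A^+$ and a point $b\in A^-$. If
$g$ is admissible and $g\alpha=\alpha'$, then by (\ref{return}) the
orbit of $\langle[\alpha'],b\rangle$ is in $gB$ at the time
$\log(\|\alpha'\|/\|\alpha\|)$. By Lemma \ref{crossing}, the map
$g\mapsto g\alpha$ is therefore at most $M$-to-one on the admissible
elements of $\Gamma$. Since $\|g\alpha\|\leq C|g|$, (F2) gives
$N_B(L)\leq CL^h$. Now apply Lemma \ref{correct}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm3}]
Choose a compact subset of $\QS$ whose projection contains $K$. For each
periodic orbit of period $t\leq r$ which meets $K$, pick a lift $q$ of
one of its points in this compact set and an element $g\in\Gamma$ with
$gq=\Phi^tq$. By Lemma \ref{axis}, $g$ determines the orbit. For
$\beta\in\sigma$, inequality (\ref{lower}) yields
\[\|g\beta\|\leq C\bigl(\iota(g\beta,q^+)+\iota(g\beta,q^-)\bigr)
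=C\bigl(e^{-t}\iota(\beta,q^+)+e^t\iota(\beta,q^-)\bigr)\leq Ce^r.\]
Thus $n_K^\cap(r)\leq N(Ce^r)$, and Lemma \ref{upperbound} applies.
\end{proof}

For the lower bound we construct a mapping class from each integral
multicurve. We first treat a \emph{curve system}, by which we mean a
multicurve all of whose weights equal one.

\begin{lemma}\label{graph}
There is a finite set $\mathcal P$ of curve systems such that for each
curve system $P$ there is $g_P\in\Mod$ with $g_P^{-1}P\in\mathcal P$ and
$|g_P|\leq C\|P\|$.
\end{lemma}
\begin{proof}
Call a finite connected graph in $S$ \emph{cellular} if its
complementary components, or \emph{faces}, are discs and once punctured
discs. Realize $\sigma$ and $P$ by geodesics. Their union is a cellular
graph. Let $\Lambda$ be a minimal cellular subgraph of $\sigma\cup P$
which contains $P$. Its total length is at most
$\ell(\sigma)+\ell(P)\leq C\|P\|$.

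By minimality, $\Lambda$ has no vertex of valence one. Also, if an edge
not in $P$ separates two distinct faces, then both are punctured, since
otherwise the edge could be deleted. So a face without a puncture is the
only face in its component of $S-P$. There are at most $|\chi(S)|$ such
components, and hence the number $f$ of faces is at most $m+|\chi(S)|$.
The graph $\Lambda$ is not a circle because the curves of $P$ are
essential. After erasing the vertices of valence two, the numbers $v$ of
vertices and $e$ of edges satisfy $3v\leq2e$ and $v-e+f=\chi(S)+m$.
Therefore $e\leq3(e-v)\leq6|\chi(S)|$.

Up to an orientation preserving homeomorphism of $S$, the pair
$(\Lambda,P)$ is determined by the ribbon graph $\Lambda$, its set of
punctured faces and the set of edges in $P$. So there are only finitely
many types of such pairs. Choose a model $(\Lambda_0,P_0)$ of each type,
and let $\mathcal P$ consist of the systems $P_0$. As $\Lambda_0$ is
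cellular, each $\beta\in\sigma$ is freely homotopic to a closed edge
path in $\Lambda_0$. Fix these finitely many paths.

Now let $g_P$ be the class of a homeomorphism which maps the appropriate
model onto $(\Lambda,P)$. Then $g_P^{-1}P\in\mathcal P$. For
$\beta\in\sigma$, the curve $g_P\beta$ is represented by a path in
$\Lambda$ with a uniformly bounded number of edges, and so
$\ell(g_P\beta)\leq C\|P\|$.
\end{proof}

The weights of a multicurve can now be recorded as twists at no extra
cost.

\begin{proposition}\label{lowerbound}
$N_B(L)\geq cL^h$ for all large $L$.
\end{proposition}
\begin{proof}
For an integral multicurve $\gamma=\sum_{\alpha\in P}n_\alpha\alpha$
with underlying curve system $P$, define
\[g_\gamma=\Bigl(\prod_{\alpha\in P}T_\alpha^{n_\alpha}\Bigr)g_P.\]
For $\beta\in\sigma$, the curve $g_\gamma\beta$ is obtained from the
geodesic $g_P\beta$ by inserting $n_\alpha$ copies of $\alpha$ at each
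of its crossings with a curve $\alpha\in P$. The number
$\iota(\alpha,g_P\beta)=\iota(g_P^{-1}\alpha,\beta)$ of these crossings
is uniformly bounded since $g_P^{-1}P\in\mathcal P$. Hence
$\ell(g_\gamma\beta)\leq\ell(g_P\beta)+C\ell(\gamma)$, and
$|g_\gamma|\leq C\|\gamma\|$ by Lemma \ref{graph}.

The map $\gamma\mapsto g_\gamma$ is at most $\#\mathcal P$-to-one.
Namely, the twists fix $P$, so $g_\gamma^{-1}P=g_P^{-1}P\in\mathcal P$.
This leaves at most $\#\mathcal P$ possibilities for $P$ when $g_\gamma$
is given. Once $P$ is known, so is the multitwist $g_\gamma g_P^{-1}$.
It determines the weights because the twists about the curves of $P$ are
a basis of a free abelian group \cite{FM12}.

By (F2), at least $cL^h$ elements $g\in\Mod$ satisfy $|g|\leq L$ when
$L$ is large. Multiplying them by elements of a finite set of coset
representatives and using (\ref{norm}), we get $N(L)\geq cL^h$. Lemma
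\ref{correct} completes the proof.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm3}]
Let $T$ be large, and let $G$ be the set of admissible $g\in\Gamma$ with
$C|g|\leq e^T$, where $C$ is the constant in (\ref{norm}). Then
$\tau\leq T$ on $G\times A^+$. By Proposition \ref{lowerbound},
$\#G\geq ce^{hT}$ with $c$ independent of $T$.

Let $Y\subset\QG$ be the projection of the compact set
$\bigcup_{0\leq t\leq T}\Phi^tB$, and let
$K=\bigcap_{t\in\mathbb R}\Phi^tY$. The set $K$ is compact and
invariant, and $n_K=n_Y$. The second part of Theorem \ref{closing} gives
\[\liminf_{r\to\infty}\frac1r\log n_K(r)\geq
\frac1T\log\frac{ce^{hT}}{MT}=h-\frac{\log(MT/c)}{T}.\]
For sufficiently large $T$ this is at least $h-\epsilon$.
\end{proof}

\noindent{\bf Remarks:}

1. Let $\Gamma$ be torsion free. Theorem \ref{thm2}, applied with a
relatively compact set $U$, and Theorem \ref{thm3} show that $h$ is the
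supremum of $\htop(K)$ over all compact invariant sets $K\subset\QG$.

2. Our estimates for $N(L)$ hold only up to multiplicative constants.
This is enough for growth rates, but it does not recover the precise
asymptotics of \cite{ABEM12,EM11}.

\end{document}
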